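\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\poset}{\mathbb{P}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rest}{{\restriction}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\ZFC}{\mathrm{ZFC}}

\newtheoremstyle{numberfirst}{11pt}{11pt}{}{}{\bfseries}{}{.5em}
  {\thmnumber{#2}. \thmname{#1}\thmnote{ (#3)}}
\theoremstyle{numberfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{claim}[thm]{Claim}

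\title{Compact pseudoradial spaces without copies of $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in $\ZFC$ a separable compact pseudoradial space that has uncountable tightness and contains no copy of $\omega_1$. Such a space is not strongly pseudoradial. Bella, Dow and Hern\'andez-Guti\'errez obtained a compact pseudoradial space that is not strongly pseudoradial from $\bb=\cont=\omega_2$, by destroying the copies of $\omega_1$ that converge to one point. We also prove that under $\PFA$ every compact pseudoradial space of radial character at most $\omega_1$ is strongly pseudoradial, which answers their main question. The bound $\omega_1$ is optimal, even for scattered radial spaces.
\end{abstract}

\maketitle

\section{Introduction}

Every space in this paper is Hausdorff, and ordinals carry their order topology.

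A space $X$ is \emph{pseudoradial} if each non-closed set $A\subset X$ contains a transfinite sequence that converges to a point outside $A$. The least cardinal $\kappa$ such that sequences of length at most $\kappa$ suffice is the \emph{radial character} of $X$. A convergent sequence is \emph{thin} if its limit is not in the closure of any proper initial segment, and $X$ is \emph{almost radial} if thin sequences suffice. Finally, $X$ is \emph{radial} if each point of $\overline A$ is the limit of a transfinite sequence from $A$, for all $A\subset X$. Brazas and Fabel \cite{BF} studied what happens when the sequences are required to be continuous.

\begin{defi}
A space $X$ is \emph{strongly pseudoradial} if each non-closed $A\subset X$ admits a limit ordinal $\gamma$ and a continuous $f:\gamma+1\to X$ with $f[\gamma]\subset A$ and $f(\gamma)\notin A$.
\end{defi}

They proved that one may take $\gamma$ to be a regular cardinal and $f$ to be injective, hence an embedding. So a strongly pseudoradial space is either sequential or contains a copy of $\omega_1$.

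Bella, Dow and Hern\'andez-Guti\'errez \cite{BDH} compared these notions for compact spaces. Their main theorem is the following.

\begin{thm}[{\cite[Theorem 1.4]{BDH}}]\label{old}
If $\bb=\cont=\omega_2$, then some compact pseudoradial space fails to be strongly pseudoradial.
\end{thm}

Their space has one distinguished point to which no copy of $\omega_1$ converges. They report that they had tried to destroy all copies of $\omega_1$, and they ask whether $\mathrm{MA}+\cont=\omega_2$ is enough for that \cite[Question 5.6]{BDH}. They also ask whether the same assumption gives an almost radial example \cite[Question 5.3]{BDH}. We obtain both improvements at once, with no additional axiom. Below, $\h$ is the distributivity number of $\mathcal P(\omega)/\mathrm{fin}$.

\begin{thm}\label{main}
There is, in $\ZFC$, a separable, zero-dimensional, compact, almost radial space of uncountable tightness that contains no copy of $\omega_1$. Its radial character is at most $\h$. In particular, it is pseudoradial and not strongly pseudoradial.
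\end{thm}

The main question of \cite{BDH}, Question 1.5 there, is whether the proper forcing axiom rules out compact examples of radial character $\omega_1$. The answer is affirmative.

\begin{thm}\label{positive}
Under $\PFA$, all compact pseudoradial spaces of radial character at most $\omega_1$ are strongly pseudoradial.
\end{thm}

This was known for spaces of character at most $\omega_1$ \cite{BDFN}, and a partial result for almost radial spaces is \cite[Theorem 1.6]{BDH}. The bound on the radial character cannot be raised.

\begin{thm}\label{radial}
There is, in $\ZFC$, a compact scattered radial space of cardinality $\omega_2$ that is not strongly pseudoradial.
\end{thm}

Let us place Theorem \ref{main} among the earlier results. The compact non-sequential pseudoradial spaces without copies of $\omega_1$ that we know of depend on extra axioms. Examples are the one-point compactifications of Ostaszewski's space and of Nyikos' two-to-one preimage of $\omega_1$ (see \cite[Sections 1 and 5]{BDH}).\footnote{The one-point compactification of an uncountable discrete space is listed as not strongly pseudoradial in the arXiv version of \cite{BF}. That space is Fr\'echet, so it is not an example.} Perfect preimages of $\omega_1$ with no copy of $\omega_1$ are known to exist when sequential compactness is not required; see \cite[Example 1]{DT}. In the other direction, $\PFA$ produces a copy of $\omega_1$ in every perfect preimage of $\omega_1$ that is first countable \cite{Fr} or countably tight \cite{Ei}, and in every non-compact space of size at most $\cont$ whose countable subsets have compact closure \cite[Section 4]{BDH}. Theorem \ref{main} shows that sequential compactness cannot replace these hypotheses (Corollary \ref{preimage}). Numbered references to \cite{BDH} follow its arXiv version.

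\section{Trees of minimal extensions}\label{sec-trees}

Our space will be the Stone space of an algebra generated along a tree by minimal extensions, in the tradition of Koppelberg \cite{Kp} and of Koszmider's $T$-algebras \cite{Ks}. Two devices come from \cite{BDH}. One is to destroy a copy of $\omega_1$ by splitting a copy of $\omega\cdot\omega+1$ in it. The other, for which see also \cite{DS}, is to use $\bb$ to expand a convergent sequence of points of countable character to a convergent sequence of clopen sets.

The difficulty is that the long branches of the tree create new copies of $\omega_1$, which must be destroyed in turn. To organize this we give each generator a natural number, its \emph{depth}. Generators of depth $d+1$ will destroy the copies created by generators of depth $d$, and a generator hides all earlier generators of larger depth.

Consider a sequence $r=\pair{(V_\alpha,d_\alpha):\alpha<o(r)}$, where $o(r)\le\h$, $V_\alpha\subset\omega$ and $d_\alpha\in\omega$. We call $d_\alpha$ the depth of the position $\alpha$. We write $\cf(r)$ for the cofinality of $o(r)$, so that $\cf(r)\le\omega$ includes the cases where $o(r)$ is zero or a successor. We use the following notation.
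\begin{itemize}
\item $u_r$ is the filter on $\omega$ generated by the cofinite sets and the sets $V_\alpha$, and $I_r$ is the dual ideal.
\item A position $\alpha<o(r)$ is \emph{visible in $r$} if $d_\beta\ge d_\alpha$ whenever $\alpha<\beta<o(r)$. The subalgebra of $\mathcal P(\omega)$ generated by the finite sets and the $V_\alpha$ with $\alpha$ visible is denoted by $B_r$.
\item For $j\in\omega$, $r[j]$ is the restriction of $r$ to $\sup\{\alpha+1:\alpha<o(r),\ d_\alpha<j\}$. The depth $j$ is \emph{available at $r$} if $\cf(r[j])\le\omega$.
\end{itemize}
Thus $\emptyset=r[0]\subset r[1]\subset\dots\subset r$, and $s[j]=r[j]$ whenever $r[j]\subset s\subset r$. A position visible in $r[j]$ has depth less than $j$, so it remains visible in $r$. Hence $B_{r[j]}\subset B_r$.

\begin{defi}
Let $j$ be available at $r$. A \emph{tube of depth $j$ at $r$} is a set $V=\bigcup_{n<\omega}U_n$ whose \emph{pieces} $U_n$ are non-empty members of $B_{r[j]}\cap I_{r[j]}$, and such that each member of $I_r$ meets only finitely many pieces. We call $r$ a \emph{node} if $V_\alpha$ is a tube of depth $d_\alpha$ at $r\rest\alpha$ for all $\alpha<o(r)$.
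\end{defi}

If $V$ is a tube of depth $j$ at $r$, then $V\notin I_r$. Moreover,
\begin{equation}\label{eq-tube}
\text{for each $a\in I_r$ there is $U\in B_{r[j]}\cap I_{r[j]}$ with $a\cap V=a\cap U$,}
\end{equation}
namely a finite union of pieces.

\begin{lemma}\label{nodes}
Let $r$ be a node.
\begin{enumerate}[label=(\alph*)]
\item The filter $u_r$ is proper and has a base contained in $B_r$.
\item If $r=s^\frown(V,j)$, then $u_r$ is generated by $u_{s[j]}\cup\{V\}$. If $\cf(r)\le\omega$, then $u_r$ is countably generated.
\item If $t\subset r$, $a\in B_t\cap I_t$ and $b\in B_r$, then $a\cap b\in B_t$.
\item The algebra $B_r$ has at most $\cont$ ultrafilters.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a)--(c) by induction on $o(r)$.

(a) The filter is proper because no tube at a node $s$ belongs to $I_s$. Given $\alpha<o(r)$, choose $\beta\in[\alpha,o(r))$ of least depth, say $j$. Then $\beta$ is visible, and $r[j]=(r\rest\beta)[j]$ is shorter than $r$. By \eqref{eq-tube}, $V_\beta\setminus V_\alpha\in I_{r[j]}$. So there is $b\in u_{r[j]}\cap B_{r[j]}$ with $V_\beta\cap b\subset V_\alpha$, and $V_\beta\cap b\in u_r\cap B_r$.

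(b) By \eqref{eq-tube}, $V\setminus b\in I_{s[j]}$ for every $b\in u_s$, which gives the first statement. As $\cf(s[j])\le\omega$, it also gives the successor step of the second. At a limit of cofinality $\omega$, $u_r$ is the union of countably many filters of nodes of successor length.

(c) The sets $b$ with $a\cap b\in B_t$ form an algebra, so it is enough to consider $b=V_\alpha$ with $\alpha$ visible in $r$. If $\alpha<o(t)$, then $\alpha$ is visible in $t$. Otherwise, \eqref{eq-tube} gives $U\in B_{r\rest\alpha}$ with $a\cap V_\alpha=a\cap U$, and the inductive hypothesis applies.

(d) It suffices to show that a free ultrafilter $y\ne u_r\cap B_r$ is determined by the least visible $\alpha$ with $V_\alpha\notin y$. Let $\beta>\alpha$ be visible. By \eqref{eq-tube}, $V_\beta\setminus V_\alpha=U\setminus V_\alpha$ for some $U\in B_{r[d_\beta]}$ that does not depend on $y$. That algebra is generated by the finite sets and some $V_\gamma$ with $\gamma<\beta$ visible in $r$. So the truth of $V_\beta\in y$ is determined by recursion on $\beta$.
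\end{proof}

Let $Y_r$ be the Stone space of $B_r$; we identify each integer with its principal ultrafilter. Since $u_r$ decides all generators of $B_r$, $\infty_r=u_r\cap B_r$ is a point of $Y_r$. Put $O_r=Y_r\setminus\{\infty_r\}$.

Suppose that $t\subset r$ and $y\in O_t$, and pick $a\in y\cap I_t$. By Lemma \ref{nodes}(c) and (a),
\[
y^r=\{b\in B_r:a\cap b\in y\}
\]
is a point of $O_r$, independent of the choice of $a$. Any ultrafilter that extends $y$ to an algebra containing $B_r$ also extends $y^r$. When $t=r[j]$ we have $B_t\subset B_r$, and $y$ generates $y^r$. In this way we regard $O_{r[j]}$ as an open subspace of $Y_r$.

A point $y\in O_r$ \emph{lies in} a tube $V$ at $r$ if one of the pieces of $V$ belongs to $y$. By \eqref{eq-tube}, if $x$ extends $y$ to an ultrafilter of an algebra containing $V$, then $V\in x$ if and only if $y$ lies in $V$.

\begin{defi}
A \emph{tree of tubes} is a non-empty set $T$ of nodes, closed under initial segments and unions of chains, such that $V\cap W\in I_r$ whenever $r^\frown(V,j)$ and $r^\frown(W,k)$ are different members of $T$.
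\end{defi}

Fix such a tree. For $r\in T$, let $\V_r$ be the set of all $V$ such that $r^\frown(V,j)\in T$ for some $j$, which is then unique. Let $B$ be the algebra generated by the finite sets and all members of all $\V_r$. Let $X$ be its Stone space and let $[b]$ be the clopen set given by $b\in B$. The space $X$ is compact and zero-dimensional, and $\omega$ is a dense set of isolated points. Define
\[
Z_r=\{x\in X:u_r\cap B\subset x\}=\{x\in X:x\cap B_r=\infty_r\}.
\]
This is a non-empty closed set, and it is a $G_\delta$ if $\cf(r)\le\omega$. Incomparable nodes have incompatible filters, so their sets $Z_r$ are disjoint. By Lemma \ref{nodes}(b), whenever $s^\frown(V,j)\in T$,
\begin{equation}\label{eq-cone}
Z_{s^\frown(V,j)}=Z_s\cap[V]=Z_{s[j]}\cap[V].
\end{equation}
For $x\in X\setminus\omega=Z_\emptyset$, the nodes $r\in T$ with $x\in Z_r$ form a chain with a largest element $r(x)$. It is the unique $r\in T$ such that $x\in Z_r$ and $x\cap\V_r=\emptyset$.

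\begin{lemma}\label{points}
The map $x\mapsto r(x)$ is injective.
\end{lemma}

\begin{proof}
Let $r(x)=r(x')=r$. We show by induction on $o(s)$ that $x$ and $x'$ agree on each $V\in\V_s$. If $s\subset r$, then each of them contains $V$ exactly when $r$ continues $s$ with $V$. Otherwise $x\notin Z_s$, so there is $a\in x\cap B_s\cap I_s$. By the inductive hypothesis $x$ and $x'$ agree on $B_s$, which contains $a$ and, by \eqref{eq-tube}, $a\cap V$. Hence they agree on $V$.
\end{proof}

Along a node of uncountable cofinality the depths stabilize in the following sense.

\begin{lemma}\label{long}
Let $r=\pair{(V_\alpha,d_\alpha):\alpha<o(r)}\in T$ with $\cf(r)>\omega$. There is a least depth $d$ that occurs cofinally in $r$. Put $t=r[d]$ and $S=\{\alpha\in[o(t),o(r)):d_\alpha=d\}$. Then the following hold.
\begin{enumerate}[label=(\alph*)]
\item $S$ is cofinal in $o(r)$, $\cf(t)\le\omega$, and $(r\rest\alpha)[d]=t$ for all $\alpha\in S$.
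\item The sets $Z_t\cap[V_\alpha]=Z_{r\rest(\alpha+1)}$, $\alpha\in S$, form a decreasing chain with intersection $Z_r$.
\item $Z_t\cap[W]\subset Z_r$ for all $W\in\V_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\cf(r)>\omega$, some depth occurs cofinally. The positions of depth less than $d$ are bounded, so $t\neq r$. For $\alpha\in S$ the depth $d$ is available at $r\rest\alpha$, and (a) follows. Part (b) follows from \eqref{eq-cone}. If $j>d$, then $r[j]=r$, so $j$ is not available at $r$. Hence each $W\in\V_r$ has some depth $j\le d$. Then $Z_t\subset Z_{r[j]}$, and (c) also follows from \eqref{eq-cone}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the following results of Balcar, Pelant and Simon \cite{BPS}; see also \cite[Section 6]{Bl}. The cardinal $\h$ is regular and $\omega_1\le\h\le\bb$. An intersection of fewer than $\h$ dense open subsets of $([\omega]^\omega,\subset^*)$ is dense. There is a \emph{base tree}, that is, a sequence $\pair{\M_\alpha:\alpha<\h}$ of maximal almost disjoint families with two properties: for $\alpha<\beta$, each member of $\M_\beta$ is almost contained in a member of $\M_\alpha$; and each infinite subset of $\omega$ almost contains a member of some $\M_\alpha$. We fix a base tree and note two consequences.
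\begin{enumerate}[label=(B\arabic*)]
\item Given at most $\cont$ infinite sets $A_i\subset\omega$, there are pairwise different pairs $(\alpha_i,M_i)$ such that $M_i\in\M_{\alpha_i}$, $M_i\subset^*A_i$ and $A_i\setminus M_i$ is infinite.
\item If $A\subset\omega$ is infinite, then for all large $\beta<\h$ no member of $\M_\beta$ almost contains $A$.
\end{enumerate}
For (B1), an almost disjoint family of size $\cont$ on $A_i$ provides $\cont$ candidates for each $i$. For (B2), take $(\alpha,M)$ for $A$ as in (B1). If $\beta\ge\alpha$, each member of $\M_\beta$ is almost contained in $M$ or almost disjoint from it, while $A$ is neither.

For each node $t$ with $\cf(t)\le\omega$, use Lemma \ref{nodes} to fix a partition $\{K^t_m:m<\omega\}$ of $\omega$ into non-empty members of $B_t$ that generate $I_t$.

A \emph{thread} at a node $r$ is a set $\theta\subset O_r$ that is empty or is the range of an $\omega$-sequence converging to $\infty_r$. It is closed and discrete in $O_r$. Given $r$ and $\theta$, a \emph{target} is a pair $(z,j)$, where $j$ is available at $r$ and $z$ is an $\omega$-sequence of points of countable character of $O_{r[j]}\setminus\theta$ that converges to $\infty_r$ in $Y_r$. The next lemma provides the immediate successors of a node.

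\begin{lemma}\label{local}
Let $r$ be a node with $o(r)<\h$ and let $\theta$ be a thread at $r$. There is a set $\mathcal S$ of pairs $(V,j)$, with $V$ a tube of depth $j$ at $r$, such that:
\begin{enumerate}[label=(\roman*)]
\item $V\cap W\in I_r$ for different $(V,j),(W,k)\in\mathcal S$;
\item if $(V,j)\in\mathcal S$, then $V\notin u_r$ and no point of $\theta$ lies in $V$;
\item if $(V,j)\in\mathcal S$, then $\{m:V\cap K^{r[j]}_m\neq\emptyset\}$ is contained in a member of $\M_{o(r)}$;
\item for every target $(z,j)$ there is $(V,k)\in\mathcal S$ such that infinitely many terms of $z$ lie in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The union of the ideals $I_{r[j]}$, for $j$ available, is a subideal of $I_r$ that is generated by countably many members of $B_r$. Let $\{K_n:n<\omega\}\subset B_r$ be a partition of $\omega$ that generates it.

Let $(z,j)$ be a target. Each term of $z$, as a point of $Y_r$, contains exactly one $K_n$ and exactly one $K_m^{r[j]}$, and both indices tend to infinity along $z$. So $z$ has a subsequence that can be written as $\pair{z_n:n\in A}$, where $K_n\in z_n$, $K^{r[j]}_{m(n)}\in z_n$, and $\{m(n):n\in A\}$ is contained in a member of $\M_{o(r)}$. It is enough to deal with targets of this form, and there are at most $\cont$ of them. Apply (B1) to their index sets $A$, so that different targets receive different pairs $(\alpha,M)$. Well-order the targets so that $\alpha$ is non-decreasing. For each target in turn we will add at most one tube, whose pieces will be contained in different sets $K_n$ with $n\in M$.

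Consider the target $(\pair{z_n:n\in A},j)$ with pair $(\alpha,M)$. If infinitely many $z_n$ lie in a tube that has already been added, do nothing. Otherwise, call a previously added tube \emph{relevant} if the pair $(\alpha',M')$ of its target has $M'\cap M$ infinite. In that case $\alpha'\le\alpha$ and $M\subset^*M'$, so $M'$ is determined by $\alpha'$. Thus there are fewer than $\h$ relevant tubes. Let $\mathcal E$ consist of these tubes and the members of $B_r\cap I_r$. Then $|\mathcal E|<\h\le\bb$. For each $E\in\mathcal E$ we have $E\cap K_n\in B_r$ for all $n$, and $E\cap K_n\notin z_n$ for all but finitely many $n\in A$.

For $n\in A$ choose a decreasing base $\{b_{n,i}:i<\omega\}\subset B_{r[j]}$ of $z_n$ such that $b_{n,0}\subset K_n\cap K^{r[j]}_{m(n)}$ and $b_{n,0}$ belongs to no point of $\theta$. For each $E\in\mathcal E$ there is $g_E:A\to\omega$ with $b_{n,g_E(n)}\cap E=\emptyset$ for all but finitely many $n$. Let $g$ eventually dominate every $g_E$, and add $(V,j)$ to $\mathcal S$, where
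\[
V=\bigcup\{b_{n,g(n)}:n\in A\cap M\}.
\]

Each $E\in\mathcal E$ meets only finitely many pieces, so $V$ is a tube of depth $j$ at $r$. If $W$ is a previously added tube, relevant or not, then $V\cap W$ is covered by finitely many sets $K_n$. This gives (i). The points $z_n$, $n\in A\setminus M$, converge to $\infty_r$ and the corresponding sets $K_n$ miss $V$, so $V\notin u_r$. The rest of (ii), as well as (iii) and (iv), holds by construction.
\end{proof}

We now build $T$ level by level. We start with the empty node, and at each limit level $\beta\le\h$ we take the unions of all chains through the previous levels. Suppose that $\beta<\h$ and that the nodes of length at most $\beta$ have been defined.

A \emph{$\beta$-task} is a pair $(t,\pair{y_k:k<\omega})$ with the following properties: $t\in T$ has successor length less than $\beta$; each $y_k$ belongs to $O_t$; and there are at least $\cont$ nodes $r\supset t$ in $T$ of length $\beta$ for which a subsequence of $\pair{y_k^r:k<\omega}$ converges to $\infty_r$. Such a $t$ is determined by $o(t)$ and the countably generated filter $u_t$. So by Lemma \ref{nodes}(d) there are at most $\cont$ $\beta$-tasks. Assign to each $\beta$-task one of its nodes $r$, in a one-to-one way.

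If $r$ has been assigned to a task, take the corresponding subsequence converging to $\infty_r$. If only finitely many of its terms are integers, let $\theta_r$ be the set of its other terms. Otherwise, let $\theta_r$ be an infinite and co-infinite subset of the set of its integer terms. For all other nodes $r$ of length $\beta$, put $\theta_r=\emptyset$. Finally, for each $r$ of length $\beta$, apply Lemma \ref{local} to $r$ and $\theta_r$, and let the immediate successors of $r$ be the nodes $r^\frown(V,j)$ with $(V,j)\in\mathcal S$.

This defines a tree of tubes $T$. We will check that its space $X$ is as required.

\begin{claim}\label{tight}
A closed subspace of $X$ maps continuously onto $\omega_1+1$. Hence $X$ has uncountable tightness.
\end{claim}

\begin{proof}
Let $s\in T$ have countable length. There is a sequence of integers outside $\theta_s$ that converges to $\infty_s$. Indeed, if $\theta_s\cap\omega=\emptyset$ take a pseudointersection of $u_s$, and otherwise take the integer terms that were left out of $\theta_s$. This is a target with $j=0$, so $s$ has an immediate successor. It follows that $T$ has a node $r$ of length $\omega_1$.

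Apply Lemma \ref{long} to $r$. By Lemma \ref{local}(ii), $Z_{r\rest(\alpha+1)}\ne Z_{r\rest\alpha}$ for all $\alpha$. So we get a strictly decreasing chain $\pair{N_\xi:\xi<\omega_1}$ of proper, relatively clopen subsets of $Z_t$. For $x\in Z_t$ let $\pi(x)$ be the least $\xi$ with $x\notin N_\xi$, or $\omega_1$ if there is none. Then $\pi:Z_t\to\omega_1+1$ is continuous. Its range is compact and contains all non-limit ordinals below $\omega_1$, so $\pi$ is onto. The set $\pi^{-1}[\omega_1]$ is not closed, but it contains the closure of each of its countable subsets.
\end{proof}

\begin{claim}\label{seq}
$X$ is sequentially compact.
\end{claim}

\begin{proof}
Suppose that $\pair{p_k:k<\omega}$ is an injective sequence with no convergent subsequence. Say that $A\in[\omega]^\omega$ \emph{reaches} $r\in T$ if each member of $u_r\cap B$ belongs to $p_k$ for all but finitely many $k\in A$. Then $\omega$ reaches the empty node, and any two nodes reached by the same set are comparable. We first note:
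\begin{enumerate}
\item[$(*)$] If $A$ reaches $r$, then some $V\in\V_r$ belongs to $p_k$ for infinitely many $k\in A$.
\end{enumerate}
Otherwise every cluster point $x$ of $\pair{p_k:k\in A}$ would have $r(x)=r$, and this subsequence would converge by Lemma \ref{points}.

Let $\mathcal D_\beta$ be the family of all sets that reach a node of length $\beta$. It is open, and by induction it is dense for every $\beta<\h$: use $(*)$ at successors and distributivity at limits. By $(*)$ no set reaches a node of length $\h$, so $\bigcap_{\beta<\h}\mathcal D_\beta=\emptyset$.

Consequently, every infinite $A$ has two subsets that reach different nodes of the same length less than $\h$. To see this, fix $\beta<\h$ with $A\notin\mathcal D_\beta$, and let a subset of $A$ reach a node $r$ of length $\beta$. Some member of $u_r\cap B$ is missing from $p_k$ for infinitely many $k\in A$, and a set of such $k$ reaches another node of length $\beta$. Iterate this splitting along $2^{<\omega}$, which involves only countably many lengths, and take a pseudointersection along each branch. Using the density of $\mathcal D_\beta$ once more, we obtain:
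\begin{enumerate}
\item[$(**)$] For every infinite $A$ and all large $\beta<\h$, at least $\cont$ nodes of length $\beta$ are reached by subsets of $A$.
\end{enumerate}

Nodes of the same length have disjoint sets $Z_r$. So by $(**)$ there are a node $t$ of successor length and a set $A$ reaching $t$ such that $Z_t$ contains no $p_k$. Put $y_k=p_k\cap B_t\in O_t$ for $k\in A$. If $t\subset r$, then $y_k^r=p_k\cap B_r$. Applying $(**)$ to $A$, we see that $(t,\pair{y_k:k\in A})$, reindexed by $\omega$, is a $\beta$-task for some $\beta$. Let $r$ be the node assigned to it. There is an infinite $A'\subset A$ such that the points $p_k\cap B_r$, $k\in A'$, belong to $\theta_r$ and converge to $\infty_r$. Then $A'$ reaches $r$, but by Lemma \ref{local}(ii) no member of $\V_r$ belongs to any $p_k$ with $k\in A'$. This contradicts $(*)$.
\end{proof}

\begin{claim}\label{almost}
$X$ is almost radial, and its radial character is at most $\h$.
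\end{claim}

\begin{proof}
Assume that $A\subset X$ contains the limits of all its thin sequences of length at most $\h$. In particular, $A$ is sequentially closed. Suppose that $p\in\overline A\setminus A$, and let $r=r(p)$. Fix a clopen neighborhood $N$ of $p$. We show by induction on $o(s)$ that $A\cap N\cap Z_s\neq\emptyset$ for all $s\subset r$.

If $\cf(s)\le\omega$, then $N\cap Z_s$ is the intersection of a decreasing sequence of clopen neighborhoods of $p$. Pick a point of $A$ in each of them and apply Claim \ref{seq}.

Let $\cf(s)=\kappa>\omega$, and suppose that $A\cap N\cap Z_s=\emptyset$. Let $t$ and $S$ be given by Lemma \ref{long} for $s$. Choose an increasing cofinal sequence $\pair{\alpha_i:i<\kappa}$ in $S$ and points $a_i\in A\cap N\cap Z_{s\rest(\alpha_i+1)}$. These points are in $Z_t\setminus Z_s$, so by Lemma \ref{long}(c) none of them contains a member of $\V_s$. Thus every cluster point $x$ of $\pair{a_i:i<\kappa}$ satisfies $r(x)=s$, and the sequence converges to a point $x\in N\cap Z_s$. Given $i_0<\kappa$, Lemma \ref{long}(b) provides $\alpha\in S$ such that the neighborhood $[V_\alpha]$ of $x$ misses $\{a_i:i<i_0\}$. So the sequence is thin and $x\in A$, a contradiction.

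We have shown that $p\in\overline{A\cap Z_r}$. By Lemma \ref{points}, the sets $Z_r\cap[V]$, $V\in\V_r$, partition $Z_r\setminus\{p\}$. They are closed, so $A$ meets infinitely many of them. A sequence of points of $A$ chosen from different ones has no cluster point other than $p$. Hence it converges to $p$, and $p\in A$, which is a contradiction.
\end{proof}

\begin{claim}\label{nocopy}
There is no continuous injection $f:\omega_1\to X$.
\end{claim}

\begin{proof}
Suppose that $f$ is one. Continuous maps from $\omega_1$ to $2$ are eventually constant. Thus $p=\{b\in B:b\in f(\xi)\text{ for all large }\xi\}$ is a point of $X$, and every $G_\delta$ set containing $p$ contains a tail of $f$. In particular, $p\notin\omega$. Let $r=r(p)=\pair{(V_\alpha,d_\alpha):\alpha<o(r)}$. We may replace $f$ by a tail, so assume that $p$ is not in its range.

\smallskip
\emph{Step 1: $f^{-1}[Z_r]$ is bounded.} Otherwise this set is a club $D$. For $\xi\in D$ there is a unique $W_\xi\in\V_r\cap f(\xi)$. If $\xi$ is a limit point of $D$, then by continuity $W_\eta=W_\xi$ for some $\eta\in D\cap\xi$. By pressing down, a single $W\in\V_r$ belongs to uncountably many $f(\xi)$. Then $W\in p$, contrary to $r(p)=r$.

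It follows that $Z_r$ is not a $G_\delta$, so $\cf(r)>\omega$. Let $d$, $t_0=r[d]$ and $S$ be as in Lemma \ref{long}. Passing to a tail again, assume that $f[\omega_1]\subset Z_{t_0}\setminus Z_r$.

\smallskip
\emph{Step 2: a copy of $\omega\cdot\omega$ made of points of countable character.} Let $h(\xi)$ be the least $\alpha\in S$ with $V_\alpha\notin f(\xi)$. By Lemma \ref{long}(b), for $\alpha\in S$ we have $V_\alpha\in f(\xi)$ if and only if $\alpha<h(\xi)$. Since each $V_\alpha$ belongs to $p$, the function $h$ eventually exceeds each member of $S$. So there is a club of ordinals $\xi$ such that $h(\eta)<h(\zeta)$ whenever $\eta<\xi\le\zeta$. Let $C$ be the set of limit points of this club. For $\xi\in C$ put
\[
\gamma_\xi=\sup_{\eta<\xi}h(\eta),\qquad t_\xi=r\rest\gamma_\xi.
\]
Then $\gamma_\xi\le h(\xi)$, and $\gamma_\xi$ is a limit point of $S$ of cofinality $\omega$. Hence $f(\xi)\in Z_{t_\xi}$. If $\alpha=\min(S\setminus\gamma_\xi)$, then $V_\alpha\notin f(\eta)$ for all $\eta<\xi$, and so $V_\alpha\notin f(\xi)$ by continuity. Therefore
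\begin{equation}\label{eq-h}
h(\xi)=\min(S\setminus\gamma_\xi).
\end{equation}

Let $\delta\in C$ be such that $C\cap\delta$ has order type $\omega\cdot\omega$, and put $t=t_\delta$. The positions in $S\cap\gamma_\delta$ are exactly the positions from $o(t_0)$ on that are visible in $t$. Also, $t[d]=t_0$ and $t[d+1]=t$. For $\xi\in C\cap\delta$ we have $h(\xi)<\gamma_\delta$, so $f(\xi)\in Z_{t_0}\setminus Z_t$ and $y_\xi=f(\xi)\cap B_t\in O_t$. If $\xi<\zeta$ are in $C\cap\delta$, then $V_{h(\xi)}\in y_\zeta\setminus y_\xi$. So these points are distinct.

We show that each $y_\xi$ has countable character. Positions visible in $t_\xi$ have depth at most $d$, so $B_{t_\xi}\subset B_t$. Consider the filter on $B_t$ generated by $\infty_{t_\xi}$ and $\omega\setminus V_{h(\xi)}$. It is countably generated and contained in $y_\xi$. It contains the cofinite sets and every generator $V_\beta$ of $B_t$ with $\beta<\gamma_\xi$. For any other generator $V_\beta$, we have $\beta\in S$, and $\beta\ge h(\xi)$ by \eqref{eq-h}. Then $V_\beta\setminus V_{h(\xi)}\in I_{t_0}\subset I_{t_\xi}$ by \eqref{eq-tube}, so the filter contains $\omega\setminus V_\beta$. Thus it decides all generators and is equal to $y_\xi$.

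\smallskip
\emph{Step 3: the node of $f(\delta)$.} Let $q=f(\delta)$ and $s=r(q)$, so that $t\subset s$. We claim that $s[d+1]=t$. If not, let $s'$ be the shortest node with $t\subset s'$ and $s'{}^\frown(W,j)\subset s$ for some $W$ and some $j\le d$. Then $s'[j]\subset s'[d]=t_0$. By \eqref{eq-cone},
\[
Z_{t_0}\cap[W]\subset Z_{s'}\subset Z_t.
\]
So the neighborhood $[W]$ of $q$ contains no $f(\xi)$ with $\xi\in C\cap\delta$. This contradicts the continuity of $f$ at $\delta$.

\smallskip
\emph{Step 4: $o(s)<\h$ is impossible.} By Step 3, the depth $d+1$ is available at $s$ and $O_t$ is an open subspace of $Y_s$. Under this identification $y_\xi=f(\xi)\cap B_s$. So $\xi\mapsto y_\xi$ is a continuous injection of $C\cap\delta$ into $O_s$, and it converges to $q\cap B_s=\infty_s$. No final segment of $C\cap\delta$ is discrete, while $\theta_s$ is. Hence there is an increasing sequence $\pair{\xi_n:n<\omega}$, cofinal in $C\cap\delta$, with $y_{\xi_n}\notin\theta_s$ for all $n$. By Step 2, $(\pair{y_{\xi_n}:n<\omega},d+1)$ is a target at $s$. By Lemma \ref{local}(iv), some $V\in\V_s$ belongs to infinitely many $f(\xi_n)$. Then $V\in q$, contrary to $r(q)=s$.

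\smallskip
\emph{Step 5: $o(s)=\h$ is impossible.} Let $e$, $t'=s[e]$ and $S'$ be given by Lemma \ref{long} for $s$. By Step 3, $e>d$, and so $t\subset t'$. Take any increasing sequence $\pair{\xi_n:n<\omega}$ cofinal in $C\cap\delta$. Since $f(\xi_n)\notin Z_{t'}$, there is $m(n)$ with $K^{t'}_{m(n)}\in f(\xi_n)$. The points $f(\xi_n)$ converge to $q\in Z_{t'}$, so $A=\{m(n):n<\omega\}$ is infinite.

For $\alpha\in S'$, the tube $W$ at position $\alpha$ of $s$ belongs to $q$, and therefore to all but finitely many $f(\xi_n)$. So $W$ meets $K^{t'}_m$ for all but finitely many $m\in A$. Now $W$ has depth $e$ and $(s\rest\alpha)[e]=t'$. By Lemma \ref{local}(iii), $A$ is almost contained in a member of $\M_\alpha$. As $S'$ is cofinal in $\h$, this contradicts (B2).
\end{proof}

By Claims \ref{tight} and \ref{nocopy}, $X$ is not sequential and contains no copy of $\omega_1$, so it is not strongly pseudoradial. Together with Claim \ref{almost}, this proves Theorem \ref{main}. \qed

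\section{Copies of $\omega_1$ inside sequentially closed sets}

Theorem \ref{positive} will follow from the next result. We use that $\PFA$ implies $\mathfrak p=2^{\omega_1}=\omega_2$ (Todor\v cevi\'c and Veli\v ckovi\'c; see \cite{Ve}). We also use the \v Cech--Posp\'i\v sil theorem: a non-empty compact space in which every point has character at least $\omega_2$ has cardinality at least $2^{\omega_2}$ (see \cite{Ju}).

\begin{propo}\label{forcing}
Assume $\PFA$. Let $X$ be a compact space with $|X|<2^{\omega_2}$, let $A\subset X$ be sequentially closed, and let $\pair{a_\alpha:\alpha<\omega_1}$ be a sequence in $A$ that converges to a point $\rho\notin A$. Then there is an embedding $f:\omega_1+1\to X$ with $f[\omega_1]\subset A$ and $f(\omega_1)=\rho$.
\end{propo}

The poset below and the proof of its properness are adapted from \cite[Section 4]{BDH}, which builds on \cite{BDFN,Ei}. The additional ingredient is Lemma \ref{trace}(a): if traces are computed in the compact space $X$, then their points of small character automatically belong to $A$.

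Fix $X$, $A$ and $\pair{a_\alpha:\alpha<\omega_1}$ as in the statement. Call $F\subset A$ \emph{$\omega$-closed in $A$} if $A\cap\overline D\subset F$ for all countable $D\subset F$. Let $\filt$ be a maximal filter of such sets that contains every
\[
F_\alpha=A\cap\overline{\{a_\beta:\alpha\le\beta<\omega_1\}}.
\]
A subset of $A$ is \emph{positive} if it meets every member of $\filt$. Fix a large regular $\kappa$. A \emph{model} is a countable $M\prec H(\kappa)$ that contains $X$ with its topology, $A$, $\filt$ and $\pair{a_\alpha:\alpha<\omega_1}$. Its \emph{height} is $M\cap\omega_1$, and its \emph{trace} is the non-empty compact set
\[
\Tr(M)=\bigcap\{\overline{F\cap M}:F\in\filt\cap M\}.
\]
Enumerate $\filt\cap M$, with repetitions, as $\{F_{M,\xi}:\xi<\omega_1\}$. By the \v Cech--Posp\'i\v sil theorem, choose a point $x_M$ of character at most $\omega_1$ in $\Tr(M)$. By regularity, it has open neighborhoods $U_{M,\xi}$ in $X$ such that
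\begin{equation}\label{eq-trace}
\bigcap_{\xi<\omega_1}\bigl(\overline{U_{M,\xi}}\cap\overline{F_{M,\xi}\cap M}\bigr)=\{x_M\}.
\end{equation}

\begin{lemma}\label{trace}
Let $M$ be a model and let $H\in M$ be a subset of $A$.
\begin{enumerate}[label=(\alph*)]
\item $x_M\in A$.
\item If $x_M\in H$, then $H$ is positive. Also, $x_M\in F$ for all $F\in\filt\cap M$.
\item If $H$ is positive, then $x_M\in\overline{H\cap M}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $x_M\notin A\cap M$. The sets $U_{M,\xi}\cap F_{M,\xi}\cap M$ are subsets of the countable set $A\cap M$. Every finite intersection of them has $x_M$ in its closure, and so is infinite. As $\mathfrak p>\omega_1$, they have an infinite pseudointersection contained in $A\cap M$. By \eqref{eq-trace} and compactness, this set is a sequence converging to $x_M$. Hence $x_M\in A$.

(b) If $F\in\filt\cap M$, then $x_M\in A\cap\overline{F\cap M}\subset F$. If $H$ is not positive, then by elementarity it misses some such $F$, so $x_M\notin H$.

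(c) The set $F=A\cap\bigcup\{\overline D:D\in[H]^{\le\omega}\}$ is $\omega$-closed in $A$ and positive, so $F\in\filt\cap M$. By elementarity, each point of $F\cap M$ is in the closure of a countable $D\subset H$ with $D\in M$, and then $D\subset M$. Thus $x_M\in\overline{F\cap M}\subset\overline{H\cap M}$.
\end{proof}

\begin{defi}
A condition of $\poset$ is a triple $p=(\N_p,U_p,e_p)$ such that:
\begin{enumerate}
\item $\N_p$ is a finite $\in$-chain of models, and $x_N\in M$ whenever $N\in M$ are both in $\N_p$;
\item for $M\in\N_p$, $U_p(M)$ is an open neighborhood of $x_M$ and $e_p(M)$ is a finite subset of $M$.
\end{enumerate}
We put $q\le p$ if $\N_p\subset\N_q$ and the following holds: if $N\in\N_q$ and $M$ is the least member of $\N_p$ with $N\subset M$, then $U_q(N)\subset U_p(M)$ and $e_q(N)\supset e_p(M)$.
\end{defi}

This relation is transitive. A condition can be extended by shrinking a set $U_p(M)$, by enlarging a set $e_p(M)$, or by adding on top a model that contains all $N\in\N_p$ and their points $x_N$.

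\begin{lemma}
$\poset$ is proper.
\end{lemma}

\begin{proof}
Let $\lambda$ be large and regular. Let $M^*\prec H(\lambda)$ be countable and contain $\poset$ and all the objects fixed above. Then $M_0=M^*\cap H(\kappa)$ is a model, and it can be added on top of any condition in $M^*$. So it suffices to prove the following: if $D\in M^*$ is dense open and $p\in D$ has $M_0\in\N_p$, then $p$ is compatible with a member of $D\cap M^*$.

Put $\N=\N_p\cap M_0$ and $e=e_p(M_0)$, and list $\N_p\setminus\N$ as $M_0\in\dots\in M_{\ell-1}$. Let $D'$ be the set of all $q\in D$ such that $\N_q$ consists of $\N$ followed by exactly $\ell$ models $N^q_0\in\dots\in N^q_{\ell-1}$, with $e\subset N_0^q$. Then $p\in D'\in M^*$. Define
\[
R_\ell=\{\pair{x_{N^q_i}:i<\ell}:q\in D'\}
\]
and, by downward recursion on $j<\ell$,
\[
R_j=\{\sigma\in A^j:\{y\in A:\sigma^\frown y\in R_{j+1}\}\text{ is positive}\}.
\]
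All these sets belong to $M_0$. Since $\pair{x_{M_i}:i<j}\in M_j$, Lemma \ref{trace}(b) and downward induction show that $\pair{x_{M_i}:i<j}\in R_j$ for all $j\le\ell$. In particular, $\emptyset\in R_0$. Applying Lemma \ref{trace}(c) to $M_0$ a total of $\ell$ times, we find $\pair{y_i:i<\ell}\in R_\ell$ with each $y_i\in M_0\cap U_p(M_0)$. By elementarity, there is $q\in D'\cap M^*$ with $x_{N_i^q}=y_i$ for $i<\ell$.

Define a condition with chain $\N_p\cup\N_q$ as follows. To $N\in\N$ assign $U_p(N)\cap U_q(N)$ and $e_p(N)\cup e_q(N)$. To $N^q_i$ assign $U_q(N^q_i)\cap U_p(M_0)$ and $e_q(N_i^q)\cup e$. To $M_i$ assign the same sets as $p$ does. This condition extends both $p$ and $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{forcing}]
For $0<\delta<\omega_1$ and $\xi<\omega_1$, let $D_{\delta,\xi}$ be the set of all $p$ such that $\N_p$ has a member of height at least $\delta$, and the least such member $M$ satisfies one of the following:
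\begin{enumerate}[label=(\roman*)]
\item $\delta\in e_p(M)$;
\item $M$ has height $\delta$, $U_p(M)\subset U_{M,\xi}$ and $F_{M,\xi}\in e_p(M)$.
\end{enumerate}
These sets are dense, so by $\PFA$ there is a filter $G$ that meets all of them. The models that appear in $G$ form an $\in$-chain. Let $C$ be the set of their heights, which is unbounded in $\omega_1$. For $\gamma\in C$, let $M_\gamma$ be the one of height $\gamma$ and put $g(\gamma)=x_{M_\gamma}\in A$.

Let $p\in G\cap D_{\delta,\xi}$, with $M$ as above. Let $\beta<\delta$ be the largest height of a member of $\N_p\cap M$, or $0$ if there is none. If $\gamma\in C\cap(\beta,\delta]$, then $M_\gamma$ appears in an extension of $p$. So
\begin{equation}\label{eq-promise}
g(\gamma)\in U_p(M)\quad\text{and}\quad e_p(M)\subset M_\gamma.
\end{equation}
In case (i), this shows that $C\cap(\beta,\delta]=\emptyset$, and in case (ii) we have $\delta\in C$. Hence $C$ is closed, and (ii) holds with $M=M_\delta$ whenever $\delta\in C$.

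Let $\delta$ be a limit point of $C$ and $M=M_\delta$. For each $\xi$, by \eqref{eq-promise} and Lemma \ref{trace}(b), we have $g(\gamma)\in U_{M,\xi}\cap F_{M,\xi}\cap M$ for all large $\gamma\in C\cap\delta$. By \eqref{eq-trace} and compactness, $g(\gamma)$ converges to $g(\delta)$ as $\gamma$ tends to $\delta$. So $g$ is continuous on $C$.

If $\alpha<\gamma\in C$, then $F_\alpha\in M_\gamma$, and thus $g(\gamma)\in F_\alpha$. Every neighborhood of $\rho$ contains some $F_\alpha$, so setting $g(\omega_1)=\rho$ extends $g$ continuously. As $\rho\notin A$, the fibers of $g\rest C$ are bounded, and $g$ is injective on some club $C'\subset C$. The restriction of $g$ to $C'\cup\{\omega_1\}$, a copy of $\omega_1+1$, is the required embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $X$ be compact and pseudoradial, of radial character at most $\omega_1$, and let $A\subset X$ be non-closed. We may assume that $A$ is sequentially closed. Then some $\omega_1$-sequence in $A$ converges to a point $\rho\notin A$. Starting from the range of this sequence, add the limits of all sequences of length at most $\omega_1$, and repeat this $\omega_2$ times. The resulting set $K$ contains the limits of all such sequences from $K$, so it is closed. Since $\omega_2^{\omega_1}=\omega_2$, we have $|K|\le\omega_2$. Now apply Proposition \ref{forcing} to $K$ and $A\cap K$.
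\end{proof}

\section{A radial example and final remarks}

The space for Theorem \ref{radial} is much simpler than the one for Theorem \ref{main}. It carries the idea of Nyikos' two-to-one preimage of $\omega_1$ (see \cite[Section 5]{BDH}) over to $\omega_2$, where club guessing is a theorem of $\ZFC$.

\begin{proof}[Proof of Theorem \ref{radial}]
Let $S=\{\delta<\omega_2:\cf(\delta)=\omega\}$. By Shelah \cite[Chapter III, \S2]{Sh}, there are cofinal sets $C_\delta\subset\delta$ of order type $\omega$, for $\delta\in S$, such that every club of $\omega_2$ contains some $C_\delta$. Let
\[
R=((\omega_2+1)\setminus S)\cup(S\times2),
\]
and let $\pi:R\to\omega_2+1$ be the natural projection. For $\delta\in S$ and $i<2$ put
\[
N_{\delta,i}=\{(\delta,i)\}\cup\pi^{-1}\bigl[\{\alpha<\delta:|C_\delta\cap\alpha|\equiv i\pmod 2\}\bigr].
\]
Give $R$ the topology generated by these sets and the preimages of open sets under $\pi$.

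The function $\alpha\mapsto|C_\delta\cap\alpha|$ is locally constant on $\delta$. Hence the sets $\pi^{-1}[(\beta,\alpha]]$, $\beta<\alpha$, form a local base at a point $\alpha\notin S$ with $\alpha>0$, and the sets $N_{\delta,i}\cap\pi^{-1}[(\beta,\delta]]$, $\beta<\delta$, form a local base at $(\delta,i)$. These bases are well-ordered by reverse inclusion, so $R$ is radial. The disjoint sets $N_{\delta,0}$ and $N_{\delta,1}$ cover $\pi^{-1}[[0,\delta]]$. It follows that $R$ is Hausdorff and that every ultrafilter on $R$ converges. Also, $R$ is scattered because $\pi$ has finite fibers.

If $R$ were strongly pseudoradial, there would be a regular $\kappa$ and an embedding $f:\kappa+1\to R$ with $f(\kappa)=\omega_2$. Then $\pi\circ f\rest\kappa$ is a continuous map into $\omega_2$ that converges to $\omega_2$. So $\kappa=\omega_2$, and $\pi\circ f$ is the identity on a club $D$. Choose $\delta$ with $C_\delta\subset D$, and note that $\delta\in D$. The points $f(\alpha)$, $\alpha\in C_\delta$, converge to $f(\delta)\in\{\delta\}\times2$. But they lie alternately in $N_{\delta,0}$ and $N_{\delta,1}$, a contradiction.
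\end{proof}

The space $R$ may contain copies of $\omega_1$, and in general this cannot be avoided: under $\PFA$, ``almost radial'' cannot be replaced by ``radial'' in Theorem \ref{main}. Indeed, a compact space of uncountable tightness has a convergent free $\omega_1$-sequence \cite{JS}. If the space is radial, the union $A$ of the closures of the proper initial segments of this sequence has size at most $\cont$. It is sequentially closed, and its closure has just one more point, so Proposition \ref{forcing} applies.

Claims \ref{tight}, \ref{seq} and \ref{nocopy} give the following result. It removes the hypothesis $\bb=\cont$ from \cite[Theorem 5.2]{BDH} and strengthens the conclusion.

\begin{coro}\label{preimage}
There are a compact, sequentially compact space $Z$ with no copy of $\omega_1$ and a continuous surjection $\pi:Z\to\omega_1+1$. Thus $\pi^{-1}[\omega_1]$ is a sequentially compact perfect preimage of $\omega_1$ that contains no copy of $\omega_1$.
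\end{coro}

The bound on the radial character in Theorem \ref{main} shows that the conclusion of Theorem \ref{positive} implies $\h>\omega_1$.

\begin{coro}
If $\h=\omega_1$, in particular if $\bb=\omega_1$, then there is a compact almost radial space of radial character $\omega_1$ that contains no copy of $\omega_1$.
\end{coro}

Under $\PFA$ we have $\h=\omega_2$. By Theorem \ref{positive}, our space then has radial character exactly $\omega_2$, the least possible value. The same holds for the space of Theorem \ref{old}, whose radial character was left undetermined in \cite[Section 5]{BDH}. When $\h>\omega_2$, we do not know whether the features of Theorems \ref{main} and \ref{radial} can be combined.

\begin{ques}
Is there, in $\ZFC$, a compact non-sequential pseudoradial space of radial character at most $\omega_2$ that contains no copy of $\omega_1$?
\end{ques}

\begin{thebibliography}{99}

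\bibitem{BPS} B. Balcar, J. Pelant and P. Simon, \emph{The space of ultrafilters on $N$ covered by nowhere dense sets}, Fund. Math. 110 (1980), 11--24.

\bibitem{BDFN} Z. Balogh, A. Dow, D. H. Fremlin and P. J. Nyikos, \emph{Countable tightness and proper forcing}, Bull. Amer. Math. Soc. 19 (1988), 295--298.

\bibitem{BDH} A. Bella, A. Dow and R. Hern\'andez-Guti\'errez, \emph{Pseudoradial spaces and copies of $\omega_1+1$}, Topology Appl. 272 (2020), 107070; arXiv:1904.04416.

\bibitem{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BF} J. Brazas and P. Fabel, \emph{Strongly pseudoradial spaces}, arXiv:1301.4624.

\bibitem{DS} A. Dow and S. Shelah, \emph{An Efimov space from Martin's Axiom}, Houston J. Math. 39 (2013), 1423--1435.

\bibitem{DT} A. Dow and F. D. Tall, \emph{Normality versus paracompactness in locally compact spaces}, arXiv:1607.04364.

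\bibitem{Ei} T. Eisworth, \emph{On perfect pre-images of $\omega_1$}, Topology Appl. 125 (2002), 263--278.

\bibitem{Fr} D. H. Fremlin, \emph{Perfect pre-images of $\omega_1$ and the PFA}, Topology Appl. 29 (1988), 151--166.

\bibitem{Ju} I. Juh\'asz, \emph{Cardinal Functions in Topology: Ten Years Later}, Mathematical Centre Tracts 123, Amsterdam, 1980.

\bibitem{JS} I. Juh\'asz and Z. Szentmikl\'ossy, \emph{Convergent free sequences in compact spaces}, Proc. Amer. Math. Soc. 116 (1992), 1153--1160.

\bibitem{Kp} S. Koppelberg, \emph{Minimally generated Boolean algebras}, Order 5 (1989), 393--406.

\bibitem{Ks} P. Koszmider, \emph{Forcing minimal extensions of Boolean algebras}, Trans. Amer. Math. Soc. 351 (1999), 3073--3117.

\bibitem{Sh} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford University Press, 1994.

\bibitem{Ve} B. Veli\v ckovi\'c, \emph{Forcing axioms and stationary sets}, Adv. Math. 94 (1992), 256--284.

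\end{thebibliography}

\end{document}
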